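\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}_N}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title[Sharp Leray-Adams Inequalities]{Sharp Leray-Adams Inequalities in All Orders and Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 26D10, 31B15}
\keywords{Adams inequality, Leray-Adams inequality, critical Rellich inequality, spherical means, Riesz potentials.}

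\begin{document}

\begin{abstract}
We determine the exponential integrability of functions in $W^{m,N/m}_0(\Omega)$, $2\le m<N$, whose energy is bounded after subtraction of the sharp critical Rellich term. Such Leray-Adams inequalities were introduced by Nguyen, who proved one for the Laplacian in dimension four, with a non-optimal weight, and treated only \emph{radial} functions in the other cases. We prove the inequality for \emph{all} functions, in every order and dimension, with the optimal weight and the sharp exponent, endpoint included. The sharp exponent equals Adams' constant when $N\le 2m$, and is an explicit smaller number when $N>2m$. The proof develops the separation of a function from its spherical mean that was used for first order energies by Di Blasio, Pisante and Psaradakis and by Adimurthi, Ghosh and Mallick.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

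The inequality of Trudinger \cite{Tru} and Moser \cite{Mos} was extended to derivatives of higher order by Adams \cite{Ada}. Let $2\le m<N$ be integers, and put
\[
p=\frac Nm,\qquad p'=\frac{N}{N-m},\qquad k=\Big\lfloor \frac m2\Big\rfloor,\qquad
\nabla^m=\begin{cases}\Delta^k,& m=2k,\\ \nabla\Delta^k,& m=2k+1.\end{cases}
\]
Adams proved that, for any bounded domain $\Omega\subset\R^N$,
\begin{equation}\label{adams}
\sup_{\{u\in W^{m,p}_0(\Omega)\,:\,\|\nabla^m u\|_p\le1\}}\int_\Omega e^{\alpha|u|^{p'}}\,dx<\infty
\quad\text{iff}\quad \alpha\le\beta_{N,m}\coloneqq N\big(\omega_{N-1}c_m^p\big)^{\frac1{p-1}}.
\end{equation}
Here $\omega_{N-1}$ is the area of $\Sp$, and $c_m$ is defined by $|\nabla^m\ln|x||=c_m|x|^{-m}$, that is,
\begin{equation}\label{cm}
c_{2k}=(N-2)\prod_{j=1}^{k-1}2j(N-2-2j),\qquad c_{2k+1}=2k\,c_{2k}.
\end{equation}

Since the work of Adimurthi and Druet \cite{AD}, much attention has been paid to the question of how much can be subtracted from the energy without losing exponential integrability. We refer to \cite{WY,Tin} for first order energies and to \cite{LY,DM,WZ} for higher order ones. A borderline situation occurs when one subtracts the whole Hardy term at an interior point. Suppose that $0\in\Omega$, and set
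\[
R_\Omega=\sup_{\Omega}|x|,\qquad X_1(r)=\Big(\ln\frac er\Big)^{-1},\qquad X_2=X_1\circ X_1 .
\]
Inside integrals over $\Omega$, the functions $X_1$ and $X_2$ are evaluated at $|x|/R_\Omega$. Psaradakis and Spector \cite{PS} showed that the \emph{Leray energy}
\[
\int_\Omega|\nabla u|^N\,dx-\Big(\frac{N-1}{N}\Big)^N\int_\Omega\frac{|u|^N}{|x|^N}X_1^N\,dx
\]
does not control $\int_\Omega \exp(\alpha|u|^{N/(N-1)})\,dx$ for any $\alpha>0$, but that it does so once $u$ is multiplied by $X_1^\varepsilon$. Mallick and Tintarev \cite{MT} improved this weight to $X_2^{2/N}$, and Di Blasio, Pisante and Psaradakis \cite{DPP} reached the optimal weight $X_2^{1/N}$. Recently, Adimurthi, Ghosh and Mallick \cite{AGM} obtained optimal inequalities of the same type for non-radial functions in log-weighted Sobolev spaces (see also \cite{Gho}). All these results concern first order energies.

For $m\ge2$, the corresponding functional is the \emph{Leray-Adams energy}
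\begin{equation}\label{energy}
I_{m,\Omega}[u]\coloneqq\int_\Omega|\nabla^m u|^p\,dx-\Big(\frac{c_m}{p'}\Big)^p\int_\Omega\frac{|u|^p}{|x|^N}X_1^p\,dx,\qquad u\in W^{m,p}_0(\Omega).
\end{equation}
Its nonnegativity is the critical Rellich inequality, versions of which can be found in \cite{AGS,AS,Ngu,San}. We reprove it in Section \ref{sec energy}. The exponential integrability associated with \eqref{energy} was studied by Nguyen \cite{Ngu}. For $N=4$ and $m=2$ he proved that
\begin{equation}\label{nguyen}
\sup_{\{u\in C_c^\infty(\Omega)\,:\,I_{2,\Omega}[u]\le1\}}\int_\Omega e^{\alpha(|u|X_2^{\gamma})^2}\,dx<\infty\qquad\text{for }\gamma\ge1\text{ and some }\alpha>0,
\end{equation}
and he called this the Leray-Adams inequality. In higher dimensions and for higher orders, his inequalities are restricted to radial functions on balls. This leaves three questions. Does such an inequality hold for general functions when $(N,m)\ne(4,2)$? What is the optimal weight? What is the sharp exponent? To our knowledge the first has remained open, and so have the other two for general functions, even when $(N,m)=(4,2)$. In this article we answer all three.

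\smallskip
\par{\bf Main results}:

\begin{theorem}\label{main}
Let $2\le m<N$, $p=N/m$, and let $\Omega\subset\R^N$ be a bounded domain containing the origin. Define
\begin{equation}\label{alpha}
\alpha_{N,m}\coloneqq\begin{cases}\beta_{N,m},& N\le 2m,\\[2pt] \dfrac{N-m}{N}\,2^{\frac m{N-m}}\,\beta_{N,m},& N>2m.\end{cases}
\end{equation}
Then
\begin{equation}\label{main eq}
\sup_{\{u\in W^{m,p}_0(\Omega)\,:\,I_{m,\Omega}[u]\le1\}}\int_\Omega e^{\alpha\left(|u|X_2^{1/p}\right)^{p'}}dx<\infty\quad\text{iff}\quad\alpha\le\alpha_{N,m}.
\end{equation}
For $\alpha\le\alpha_{N,m}$ the supremum is at most $CR_\Omega^N$, where $C$ depends only on $N$ and $m$.
\end{theorem}

We do not address whether $R_\Omega^N$ can be replaced by $|\Omega|$ in the last statement. In the setting of \eqref{nguyen}, the theorem lowers $\gamma$ from $1$ to $1/2$ and identifies $\alpha$.

\begin{corollary}
Let $\Omega\subset\R^4$ be a bounded domain containing the origin. Then $\int_\Omega e^{\alpha u^2X_2}dx$ is bounded on the set of all $u\in H^2_0(\Omega)$ with
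\[
\int_\Omega|\Delta u|^2\,dx-\int_\Omega\frac{u^2}{|x|^4}X_1^2\,dx\le1
\]
if and only if $\alpha\le32\pi^2$.
\end{corollary}

Our second result shows that the weight in \eqref{main eq} cannot be enlarged in order of magnitude at any point.

\begin{theorem}\label{weight}
Let $N,m,p,\Omega$ be as in Theorem \ref{main}, and let $V:\Omega\to[0,\infty]$ be measurable. Suppose that $V X_2^{-p'/p}\to\infty$ as $x\to x_0$, for some $x_0\in\overline\Omega$. Then
\[
\sup_{\{u\in W^{m,p}_0(\Omega)\,:\,I_{m,\Omega}[u]\le1\}}\int_\Omega e^{\alpha|u|^{p'}V}dx=\infty\qquad\text{for every }\alpha>0.
\]
In particular, $X_2^{1/p}$ cannot be replaced in \eqref{main eq} by $X_2^\gamma$ with $\gamma<1/p$, whatever the value of $\alpha>0$.
\end{theorem}

The two cases in \eqref{alpha} reflect a competition between two kinds of concentration. Put
\begin{equation}\label{kappa}
\Lambda=\omega_{N-1}c_m^p,\qquad \kappa=2(p')^{1-p},\qquad\kappa_*=\min\{1,\kappa\}.
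\end{equation}
Concentration at the origin forces $\alpha\le N(\Lambda\kappa)^{p'-1}$, while concentration at other points forces $\alpha\le N\Lambda^{p'-1}=\beta_{N,m}$. We have $(p')^{p-1}=(1+z)^{1/z}$ with $z=1/(p-1)$. This is a decreasing function of $z$ which equals $2$ at $z=1$. Hence $\kappa>1$, $\kappa=1$ or $\kappa<1$ according as $p<2$, $p=2$ or $p>2$, and
\begin{equation}\label{alpha kappa}
\alpha_{N,m}=N(\Lambda\kappa_*)^{p'-1}.
\end{equation}
To reach the endpoint when $N\le2m$, we need to know that subtracting the Rellich term does not lower Adams' exponent away from the origin. This is our third result.

\begin{theorem}\label{away}
Let $N,m,p,\Omega$ be as in Theorem \ref{main}, and let $0<\varrho<1$. There is $C=C(N,m,\varrho)$ such that every $u\in W^{m,p}_0(\Omega)$ with $I_{m,\Omega}[u]\le1$ satisfies
\[
\int_{\Omega\cap\{|x|>\varrho R_\Omega\}}e^{\beta_{N,m}|u|^{p'}}dx\le CR_\Omega^N.
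\]
\end{theorem}

Let us describe the ideas of the proofs. The scheme comes from \cite{AGM} and from its predecessor \cite{DPP}. One writes $u=u_0+(u-u_0)$, where $u_0$ is the spherical mean. The mean obeys a pointwise radial estimate, and it alone is responsible for the logarithmic weight. The remainder has the exponential integrability of the unperturbed problem. Our use of two families of test functions, one at the origin and one away from it, also follows \cite{AGM}.

In those papers the remainder is controlled by means of the substitution $u=X_1^{-(N-1)/N}v$, pointwise inequalities for $|\nabla u|^N$, and the Poincar\'e inequality on spheres. For $m\ge2$ and $p\neq2$ we know of no similar representation of \eqref{energy}. Instead, we dominate $u$ by a positive, rotation invariant potential of $|\nabla^mu|$. Taking $L^p$ norms over spheres turns the higher order part of this potential into a convolution with a probability density on the line, and the constants that appear are those of the weighted Rellich inequalities of Davies and Hinz \cite{DH}. The energy then dominates the sum of a Jensen deficit and a one dimensional Hardy deficit. The second gives the sharp radial estimate, and what is left of the two bounds $\nabla^mu$ on every annulus of fixed ratio. This local bound suffices to control $u-u_0$. Since the potential is defined for arbitrary nonnegative data, we can also truncate $|\nabla^mu|$, although we cannot truncate $u$. This yields Theorem \ref{away}, whose last step uses a splitting of the energy of the kind employed by Lam and Lu \cite{LL}.

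Section \ref{prel} collects facts on Riesz potentials and a one dimensional inequality. Section \ref{sec energy} contains the lower bounds for the Leray-Adams energy. Theorem \ref{away} is proved in Section \ref{sec away}, and Theorems \ref{main} and \ref{weight} in Section \ref{sec main}.

\section{Preliminaries}\label{prel}

\subsection{Notation}
The energy \eqref{energy} is invariant under dilations, so from now on $R_\Omega=1$. Functions on $\Omega$ are extended by zero. We write $B_\rho=B(0,\rho)$, $\B=B_1$, $\omega=\omega_{N-1}$, and $I[u]$ for $I_{m,\Omega}[u]$. Unless otherwise stated, $C$ is a positive constant depending only on $N$ and $m$. We use the variables
\[
r=|x|,\qquad t=\ln\frac er,\qquad\text{so that}\qquad X_1=\frac1t,\qquad X_2=\frac1{1+\ln t}.
\]
Up to the origin and the unit sphere, $\B$ is the union of the annuli
\[
A_i=\{x: i\le t<i+1\},\qquad i=1,2,\dots
\]
For a measurable function $g$ we set
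\[
M[g]=\Big(\fint_{\Sp}|g(r\theta)|^p\,d\sigma(\theta)\Big)^{1/p},
\]
regarded either as a radial function or as a function of $t$.

\subsection{Riesz potentials}
For $0<\gamma<N$ let $\cR_\gamma g(x)=\int_{\R^N}|x-y|^{\gamma-N}g(y)\,dy$. Besides \eqref{adams}, of which we use only the necessity part, we need the following result.

\begin{thma}[Adams {\cite[Theorem 2]{Ada}}]\label{thmA}
There is $C=C(N,m)$ such that, if $U\subset\R^N$ is a bounded domain and $g$ vanishes outside $U$ with $\|g\|_p\le1$, then
\[
\int_U\exp\Big(\frac N\omega|\cR_mg|^{p'}\Big)dx\le C|U|.
\]
\end{thma}

A direct computation gives, for $\gamma\in\R$,
\begin{equation}\label{radial laplacian}
\Delta\big(r^{-\gamma}\psi(t)\big)=r^{-\gamma-2}(\partial_t+\gamma)(\partial_t+\gamma-N+2)\psi .
\end{equation}
Consequently there are real numbers $b_2,\dots,b_m$ such that radial functions satisfy
\begin{equation}\label{radial m}
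|\nabla^mu|=c_mr^{-m}\Big|\partial_tu+\sum_{j=2}^mb_j\partial_t^ju\Big| .
\end{equation}
It also follows from \eqref{radial laplacian} that $|x|^{2k-N}/(\omega c_{2k})$ is a fundamental solution of $(-\Delta)^k$. Since $\operatorname{div}(x|x|^{2k-N})=2k|x|^{2k-N}$, every $u\in C_c^\infty(\R^N)$ can be written as
\begin{equation}\label{rep}
u(x)=\int_{\R^N}\Phi(x-y)\cdot\nabla^mu(y)\,dy,\qquad
\Phi(z)=\frac{(-1)^k|z|^{m-N}}{\omega c_m}\begin{cases}1,&m=2k,\\ z/|z|,&m=2k+1.\end{cases}
\end{equation}
Note that $\beta_{N,m}=(N/\omega)(\omega c_m)^{p'}$.

\subsection{Some useful inequalities}
For $a\in\R$ and $b\ge0$ put
\[
D(a,b)=|a|^p-pb^{p-1}a+(p-1)b^p .
\]
By Young's inequality,
\begin{equation}\label{breg}
D(a,b)\ge0\qquad\text{and}\qquad |a|^p\le2D(a,b)+Cb^p .
\end{equation}
The next lemma is our radial estimate. It is proved by the classical Riccati method, keeping the remainder.

\begin{lemma}\label{oneD}
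Let $0\le\psi\in L^p(1,\infty)$, $w(t)=\int_1^t\psi$, and
\[
E=\int_1^\infty\Big(\psi^p-\frac{w^p}{(p't)^p}\Big)dt .
\]
\begin{enumerate}[(i)]
\item We have $E\ge0$ and $w(t)^p\le CE\,t^{p-1}(1+\ln t)$ for all $t\ge1$.
\item There is $t_0=t_0(p)>1$ with the following property. For every $T\ge t_0$ there is a function $h$ with $0\le h(t)\le C/t$ and
\[
E\ge\frac{\kappa_*\,w(T)^p}{T^{p-1}(\frac12+\ln T)}+\int_1^\infty D(\psi,hw)\,dt .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\psi\in L^p$, we have $w/t\in L^p(1,\infty)$ by Hardy's inequality, and $t^{1-p}w(t)^p\to0$ as $t\to\infty$. We look for a function $\mu(s)=2\vartheta/(s+s_0)$ satisfying
\begin{equation}\label{riccati}
-p'\mu'\ge(p-1)\big[(1+\mu)^{p'}-1-p'\mu\big]\qquad\text{for }s\ge0 .
\end{equation}
The left side equals $p'\mu^2/(2\vartheta)$. By Taylor's formula and $(p-1)(p'-1)=1$, the right side is at most $\frac12p'\mu^2\max\{1,(1+\mu)^{p'-2}\}$. If $p\ge2$, then $p'\le2$ and we may take $\vartheta=1$, $s_0=\frac12$. If $p<2$, we fix $\vartheta\in(1/\kappa,1)$, and then \eqref{riccati} holds for $s_0$ large.

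Given $T>1$, define
\[
b(t)=(p't)^{1-p}\begin{cases}1+\mu(\ln t),&1\le t<T,\\1,&t>T,\end{cases}\qquad h=b^{1/(p-1)} .
\]
Then $0\le h\le C/t$, and
\[
\psi^p=D(\psi,hw)+b\,(w^p)'-(p-1)b^{p'}w^p .
\]
We integrate by parts on $(1,T)$ and on $(T,\infty)$ to get
\begin{align*}
E={}&\big(b(T^-)-b(T^+)\big)w(T)^p+\int_1^\infty D(\psi,hw)\,dt\\
&+\int_1^\infty\big[-b'-(p-1)b^{p'}-(p't)^{-p}\big]w^p\,dt .
\end{align*}
The bracket vanishes for $t>T$. For $t<T$ it equals
\[
(p't)^{-p}\Big(-p'\mu'-(p-1)\big[(1+\mu)^{p'}-1-p'\mu\big]\Big),
\]
which is nonnegative by \eqref{riccati}. Therefore
\[
E\ge\frac{\vartheta\kappa\,w(T)^p}{T^{p-1}(s_0+\ln T)}+\int_1^\infty D(\psi,hw)\,dt .
\]
This proves (i), and also (ii) when $p\ge2$. When $p<2$ we have $\vartheta\kappa>1=\kappa_*$, so (ii) follows for large $T$.
\end{proof}

\section{Properties of the Leray-Adams energy}\label{sec energy}

\subsection{A positive majorant}
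Let $\cN=((N-2)\omega)^{-1}\cR_2$ be the Newtonian potential. Let $G$ be the Green operator of $-\Delta$ in $\B$ with Dirichlet condition, applied to restrictions of functions to $\B$, and let
\[
\cT g(r\theta)=\int_r^\infty g(\rho\theta)\,d\rho .
\]
For $0\le f\in L^p(\B)$ we define
\[
\cG f=\begin{cases}G\cN^{k-1}f,&m=2k,\\ G\cN^{k-1}\cT f,&m=2k+1,\end{cases}
\qquad
J[f]=\int_{\B}f^p\,dx-\Big(\frac{c_m}{p'}\Big)^p\int_{\B}\frac{(\cG f)^p}{|x|^N}X_1^p\,dx .
\]
Every $v\in C_c^\infty(\B)$ satisfies $|v|\le G|\Delta v|$, $|v|\le\cN|\Delta v|$ and $|v|\le\cT|\nabla v|$. Hence
\begin{equation}\label{I vs J}
|u|\le\cG|\nabla^mu|\qquad\text{and}\qquad I[u]\ge J\big[|\nabla^mu|\big]\qquad\text{for }u\in C_c^\infty(\Omega).
\end{equation}
To each $f$ we associate the function $\varphi(t)=c_m^{-1}r^mM[f]$ on $\R$. It vanishes for $t<1$, and since $mp=N$,
\begin{equation}\label{phi}
\int_{A_i}f^p\,dx=\Lambda\int_i^{i+1}\varphi^p\,dt .
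\end{equation}

\begin{lemma}\label{conv}
There is a probability density $K$ on $\R$, depending only on $N$ and $m$ and bounded below by a positive constant on $[-3,-1]$, such that
\begin{equation}\label{w}
M[\cG f](t)\le w(t)\coloneqq\int_1^t(K*\varphi)(\tau)\,d\tau\qquad\text{for }t\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The value of $M[g]$ at $x$ is the $L^p$ norm of $O\mapsto g(Ox)$ with respect to the normalized Haar measure of $SO(N)$. The operator $\cG$ is given by integration against positive measures and commutes with rotations. So Minkowski's inequality gives $M[\cG f]\le\cG(M[f])$, and it remains to compute $\cG$ on the radial function $M[f]=c_mr^{-m}\varphi(t)$.

For $0<\gamma<N-2$, Newton's theorem gives
\[
\cN\big(r^{-\gamma-2}\psi\big)=\frac{r^{-\gamma}\,P_\gamma*\psi}{\gamma(N-2-\gamma)},\qquad
P_\gamma(\tau)=\frac{\gamma(N-2-\gamma)}{N-2}\begin{cases}e^{-\gamma\tau},&\tau>0,\\ e^{(N-2-\gamma)\tau},&\tau<0.\end{cases}
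\]
Similarly,
\begin{align*}
\cT\big(r^{-2k-1}\psi\big)&=\frac{r^{-2k}\,Q*\psi}{2k},& Q(\tau)&=2ke^{-2k\tau}\mathbf 1_{\{\tau>0\}},\\
G\big(r^{-2}\psi\big)&=\frac1{N-2}\int_1^tP_0*\psi,& P_0(\tau)&=(N-2)e^{(N-2)\tau}\mathbf 1_{\{\tau<0\}} .
\end{align*}
All these kernels are probability densities. We use the first formula with $\gamma=2k-2,\dots,4,2$, which is allowed because $2k<N$. By \eqref{cm}, the product of the denominators is $c_m$. Thus \eqref{w} holds with $K=P_0*P_2*\dots*P_{2k-2}$ when $m$ is even, and with one more factor $Q$ when $m$ is odd. In each case $K$ is the convolution of $P_0$ with a probability measure giving positive mass to $[0,1]$. This implies the lower bound on $[-3,-1]$.
\end{proof}

\subsection{Radial and local estimates}
The next proposition is the main tool of the article. Part (iii) says that the part of the energy which is not spent on making $w(T)$ large controls $f$ on each annulus, up to a small error. We put
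\[
\delta_i=\frac{1+\ln i}{i}\le1 .
\]

\begin{proposition}\label{key}
Let $0\le f\in L^p(\B)$, and let $w$ be as in \eqref{w}. Then $J[f]\ge0$, and the following estimates hold.
\begin{enumerate}[(i)]
\item $w(t)^p\le CJ[f]\,t^{p-1}(1+\ln t)$ for all $t\ge1$.
\item $\int_{A_i}f^p\,dx\le CJ[f]$ for all $i\ge1$.
\item For $T\ge t_0$, the number
\[
\lambda_T\coloneqq\frac{\Lambda\kappa_*\,w(T)^p}{T^{p-1}(\frac12+\ln T)}
\]
satisfies $\lambda_T\le J[f]$, and
\[
\int_{A_i}f^p\,dx\le C\big(J[f]-\lambda_T+\delta_iJ[f]\big)\qquad\text{for all }i\ge1 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi=K*\varphi\in L^p(\R)$, and let $E$ be the quantity associated in Lemma \ref{oneD} with the restriction of $\psi$ to $(1,\infty)$. By \eqref{phi} and \eqref{w},
\begin{equation}\label{three terms}
\frac{J[f]}{\Lambda}\ge\int_\R\varphi^p\,dt-\int_1^\infty\frac{w^p}{(p't)^p}\,dt=E_1+\int_{-\infty}^1\psi^p\,dt+E,
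\end{equation}
where, because $K$ is a probability density,
\[
E_1\coloneqq\int_\R(\varphi^p-\psi^p)\,dt=\iint_{\R^2}K(t-\tau)\,D\big(\varphi(\tau),\psi(t)\big)\,d\tau\,dt\ge0 .
\]
Hence $J[f]\ge\Lambda E\ge0$, and (i) follows from Lemma \ref{oneD}(i).

Now let $T\ge t_0$ and $d=J[f]-\lambda_T$. By \eqref{three terms} and Lemma \ref{oneD}(ii),
\begin{equation}\label{leftover}
E_1+\int_{-\infty}^1\psi^p\,dt+\int_1^\infty D(\psi,hw)\,dt\le\frac d\Lambda .
\end{equation}
In particular $d\ge0$. By (i) we have $(hw)^p\le CJ[f](1+\ln t)/t$ for $t\ge1$. Combining this with \eqref{breg} and \eqref{leftover}, we obtain
\[
\int_{i-2}^{i-1}\psi^p\,dt\le C\big(d+\delta_iJ[f]\big)\qquad\text{for }i\ge1 .
\]
If $\tau\in(i,i+1)$ and $t\in(i-2,i-1)$, then $t-\tau\in(-3,-1)$, where $K$ is bounded below. We apply \eqref{breg} with $a=\varphi(\tau)$, $b=\psi(t)$, and integrate over this unit square. The result is
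\[
\int_i^{i+1}\varphi^p\,d\tau\le CE_1+C\int_{i-2}^{i-1}\psi^p\,dt\le C\big(d+\delta_iJ[f]\big).
\]
By \eqref{phi}, this is (iii). Part (ii) follows from (iii).
\end{proof}

Together with \eqref{I vs J}, the proposition shows that $I[u]\ge0$ for all $u\in C_c^\infty(\Omega)$. It follows that $I$ is continuous on $W^{m,p}_0(\Omega)$. By density, homogeneity and Fatou's lemma, it is therefore enough to prove the upper bounds in Theorems \ref{main} and \ref{away} for $u\in C_c^\infty(\Omega)$.

\subsection{Splitting the energy}
We fix $a\in(0,1)$, depending only on $N$ and $m$, so small that
\begin{equation}\label{ell}
\ell\coloneqq p-a>1\qquad\text{and}\qquad\frac1\ell-\frac1p<\frac2N .
\end{equation}
For $0<\varrho<1$ let $\Sigma=\{x:\varrho/2<|x|<1\}$.

\begin{lemma}\label{split}
There is $C_1=C_1(N,m,\varrho)$ with the following property. If $f_1,f_2\in L^p(\B)$ are nonnegative, $f_1f_2=0$, and $f_1$ vanishes outside $\Sigma$, then
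\[
J[f_1+f_2]\ge\|f_1\|_p^p+\tfrac12J[f_2]-C_1\|f_1\|_\ell^p .
\]
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $\varrho$. Let $g_1=\cG f_1$ and $g_2=\cG f_2$. We first show that
\begin{equation}\label{g1}
\fint_{B_\rho}g_1^p\,dx\le C\|f_1\|_\ell^p\qquad\text{for }0<\rho\le1 .
\end{equation}
Put $\tilde f=f_1$ if $m$ is even and $\tilde f=\cT f_1$ if $m$ is odd. In both cases $\tilde f$ vanishes outside $\B$, and
\begin{equation}\label{ftilde}
\fint_{B_\rho}\tilde f^{\,\ell}\,dx\le C\|f_1\|_\ell^\ell\qquad\text{for all }\rho>0 .
\end{equation}
Indeed, $f_1=0$ in $B_{\varrho/2}$, and $\cT f_1(r\theta)\le\int_{\varrho/2}^1f_1(s\theta)\,ds$. Since $G\le\cN$ on nonnegative functions and $\cN^k$ is a constant multiple of $\cR_{2k}$, we have $g_1\le C\cR_{2k}\tilde f$.

We split $\tilde f$ along $\partial B_{2\rho}$. For $x\in B_\rho$, a decomposition into dyadic shells and \eqref{ftilde} give
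\[
\cR_{2k}\big(\tilde f\mathbf 1_{\R^N\setminus B_{2\rho}}\big)(x)\le C\sum_{n\ge1,\ 2^n\rho<1}(2^n\rho)^{2k}\|f_1\|_\ell\le C\|f_1\|_\ell .
\]
Young's convolution inequality, which applies by \eqref{ell}, gives
\[
\Big(\fint_{B_\rho}\big(\cR_{2k}(\tilde f\mathbf 1_{B_{2\rho}})\big)^pdx\Big)^{1/p}\le C\rho^{2k}\Big(\fint_{B_{2\rho}}\tilde f^{\,\ell}\,dx\Big)^{1/\ell}\le C\|f_1\|_\ell .
\]
This proves \eqref{g1}. In particular $\fint_{A_i}g_1^p\,dx\le C\|f_1\|_\ell^p$ for every $i$.

On the other hand, \eqref{w} and Proposition \ref{key}(i) yield
\[
\fint_{A_i}g_2^p\,dx\le CJ[f_2]\,i^{p-1}(1+\ln i).
\]
Since $(g_1+g_2)^p-g_2^p\le C(g_2^{p-1}g_1+g_1^p)$, H\"older's inequality on each annulus gives
\begin{align*}
\Big(\frac{c_m}{p'}\Big)^p&\int_{\B}\frac{(g_1+g_2)^p-g_2^p}{|x|^N}X_1^p\,dx\\
&\le CJ[f_2]^{1/p'}\|f_1\|_\ell\sum_{i\ge1}i^{-2+\frac1p}(1+\ln i)^{1/p'}+C\|f_1\|_\ell^p\sum_{i\ge1}i^{-p}.
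\end{align*}
Both series converge, so the right side is at most $\frac12J[f_2]+C_1\|f_1\|_\ell^p$. The left side equals $\|f_1\|_p^p+J[f_2]-J[f_1+f_2]$, and the lemma follows.
\end{proof}

\section{Exponential integrability away from the origin}\label{sec away}

\begin{proof}[Proof of Theorem \ref{away}]
Constants in this proof may depend on $\varrho$. Let $u\in C_c^\infty(\Omega)$ with $I[u]\le1$, and put $f=|\nabla^mu|$, so that $J[f]\le1$. With $a$, $\ell$, $\Sigma$ and $C_1$ as in Lemma \ref{split}, define
\[
\Theta=\|f\|_{L^\ell(\Sigma)},\qquad L=(C_1+1)^{1/a}\,\Theta,\qquad S=\{x\in\Sigma:f(x)>L\}.
\]
Let $f_1=f\mathbf 1_S$ and $f_2=f-f_1$, and put
\[
h=\min\{f,L^af^{1-a}\}\mathbf 1_\Sigma,\qquad g=f\mathbf 1_\Sigma-h .
\]
Then $g\ge0$, and $g$ vanishes outside $S$.

\emph{We first estimate the energy of $g$.} On $S$ we have $g^p\le f^{p-1}g=f^p-L^af^\ell$. Since $\Theta\ge\|f_1\|_\ell$ and $a+\ell=p$, it follows that
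\[
\|f_1\|_p^p\ge\|g\|_p^p+L^a\|f_1\|_\ell^\ell\ge\|g\|_p^p+(C_1+1)\|f_1\|_\ell^p .
\]
Hence Lemma \ref{split} gives
\begin{equation}\label{budget}
\|g\|_p^p+\eta\le J[f]\le1,\qquad\text{where }\eta\coloneqq\|f_1\|_\ell^p+\tfrac12J[f_2].
\end{equation}
The set $\Sigma$ is covered by finitely many annuli $A_i$. By Proposition \ref{key}(ii) applied to $f_2$, we get $\|f_2\|_{L^\ell(\Sigma)}^p\le CJ[f_2]$, and therefore
\begin{equation}\label{Theta}
\Theta^p\le C\eta .
\end{equation}

\emph{Next we show that the rest of $f$ has a bounded potential.} Let $q=\ell/(1-a)$. Then $q>p$ and $aq+\ell=q$, so that
\[
\|h\|_q^q\le L^{aq}\Theta^\ell\le C\Theta^q .
\]
As $q>N/m$, H\"older's inequality and \eqref{Theta} give $\cR_mh\le C\eta^{1/p}$ in $\B$. Moreover $f=f_2$ in $B_{\varrho/2}$. So for $|x|>\varrho$, Proposition \ref{key}(ii) gives
\[
\cR_m\big(f\mathbf 1_{B_{\varrho/2}}\big)(x)\le C\|f_2\|_1\le C\sum_{i\ge1}|A_i|^{1/p'}J[f_2]^{1/p}\le C\eta^{1/p}.
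\]

Let $\hat g=g/\|g\|_p$, with $\hat g=0$ if $g=0$. By \eqref{rep} and the last two estimates,
\[
|u(x)|\le\|g\|_p\,\frac{\cR_m\hat g(x)}{\omega c_m}+C\eta^{1/p}\qquad\text{for }\varrho<|x|<1 .
\]
H\"older's inequality for sums of two terms and \eqref{budget} now yield
\[
\beta_{N,m}|u(x)|^{p'}\le\beta_{N,m}\Big(\frac{\cR_m\hat g(x)}{\omega c_m}\Big)^{p'}+C=\frac N\omega\big(\cR_m\hat g(x)\big)^{p'}+C .
\]
We conclude by Theorem \ref{thmA} with $U=\B$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{weight}}\label{sec main}

\subsection{The critical case: \texorpdfstring{$\alpha=\alpha_{N,m}$}{}}
We begin by estimating the deviation of $u$ from its spherical mean
\[
u_0(r)=\fint_{\Sp}u(r\theta)\,d\sigma(\theta).
\]
For $j\ge2$ let $\widetilde A_j=A_{j-1}\cup A_j\cup A_{j+1}$.

\begin{lemma}\label{osc}
Let $u\in C_c^\infty(\B)$, $f=|\nabla^mu|$ and $j\ge2$. Then, for $x\in A_j$,
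\[
|u(x)-u_0(|x|)|\le C\,\cR_m\big(f\mathbf 1_{\widetilde A_j}\big)(x)+C\sum_{i\ge1}e^{-|i-j|}\|f\|_{L^p(A_i)} .
\]
\end{lemma}

\begin{proof}
By \eqref{rep}, $|u(x)-u_0(|x|)|\le\int_{\B}Z(x,y)f(y)\,dy$, where
\[
Z(x,y)=\fint_{\Sp}\big|\Phi(x-y)-\Phi(|x|\theta-y)\big|\,d\sigma(\theta).
\]
H\"older's inequality gives
\begin{equation}\label{L1}
\int_{A_i}f\,dy\le Ce^{-(N-m)i}\|f\|_{L^p(A_i)} .
\end{equation}
We distinguish three positions of $y$.

If $y\in A_i$ with $i\le j-2$, then $|y|\ge e|x|$. The mean value theorem gives $Z(x,y)\le C|x||y|^{m-N-1}$. By \eqref{L1}, this annulus contributes at most $Ce^{i-j}\|f\|_{L^p(A_i)}$.

If $y\in A_i$ with $i\ge j+2$, then $|y|\le|x|/e$ and $Z(x,y)\le C|x|^{m-N}$. The contribution is at most $Ce^{-(N-m)(i-j)}\|f\|_{L^p(A_i)}$, and $N-m\ge1$.

Finally, let $y\in\widetilde A_j$. Since $N-m<N-1$, the mean of $||x|\theta-y|^{m-N}$ over $\theta\in\Sp$ is at most $C|x|^{m-N}$. Thus $Z(x,y)\le C|x-y|^{m-N}+C|x|^{m-N}$. The first term produces the Riesz potential in the statement, and the second is handled by \eqref{L1}.
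\end{proof}

\begin{proposition}\label{near}
There is $j_0=j_0(N,m)\ge2$ such that every $u\in C_c^\infty(\Omega)$ with $I[u]\le1$ satisfies
\[
\int_{A_j}e^{\alpha_{N,m}\left(|u|X_2^{1/p}\right)^{p'}}dx\le C\exp\Big(-\frac{j}{C\ln j}\Big)\qquad\text{for all }j\ge j_0 .
\]
\end{proposition}

\begin{proof}
Let $f=|\nabla^mu|$, so that $J[f]\le1$. Take $j\ge\max\{2,t_0\}$ and $T=j+1$. Let $w$ and $\lambda=\lambda_T\in[0,1]$ be as in Proposition \ref{key}.

\emph{Estimate of the mean.} By \eqref{I vs J}, \eqref{w} and the monotonicity of $w$, we have in $A_j$
\begin{equation}\label{mean}
|u_0|\le M[u]\le w(T)=\lambda^{1/p}a_j,\qquad a_j\coloneqq\Big(\frac{T^{p-1}(\frac12+\ln T)}{\Lambda\kappa_*}\Big)^{1/p}.
\end{equation}

\emph{Estimate of the remainder.} The sequence $\delta_i$ is decreasing and $i\delta_i$ is increasing, so $\delta_i\le(1+|i-j|)\delta_j$. Hence Proposition \ref{key}(iii) gives
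\[
\|f\|_{L^p(A_i)}^p\le C(1+|i-j|)(1-\lambda+\delta_j)\qquad\text{for all }i\ge1 .
\]
Let $\hat f_j$ be $f\mathbf 1_{\widetilde A_j}$ divided by its $L^p$ norm, with $\hat f_j=0$ if this norm vanishes. By Lemma \ref{osc}, we have in $A_j$
\begin{equation}\label{remainder}
|u-u_0|\le(1-\lambda+\delta_j)^{1/p}H_j,\qquad H_j\coloneqq C\big(1+\cR_m\hat f_j\big).
\end{equation}

\emph{Conclusion.} We add \eqref{mean} and \eqref{remainder} and use H\"older's inequality for sums. This eliminates $\lambda$ and gives
\[
|u|^{p'}\le(1+\delta_j)^{p'-1}\big(a_j^{p'}+H_j^{p'}\big)\qquad\text{in }A_j .
\]
In $A_j$ we also have $X_2\le(1+\ln j)^{-1}$. Recalling \eqref{alpha kappa} and $p'/p=p'-1$, we arrive at
\[
\alpha_{N,m}\big(|u|X_2^{1/p}\big)^{p'}\le N(j+1)\Big(\frac{(1+\delta_j)(\frac12+\ln(j+1))}{1+\ln j}\Big)^{p'-1}+\frac{CH_j^{p'}}{(1+\ln j)^{p'-1}} .
\]
Since $\delta_j\ln j\to0$, the fraction in the large parentheses equals $1-(\frac12+o(1))/\ln j$ as $j\to\infty$. Therefore, if $j_0$ is large enough and $j\ge j_0$,
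\[
\alpha_{N,m}\big(|u|X_2^{1/p}\big)^{p'}\le N(j+1)-\frac j{C\ln j}+1+\frac N\omega\big(\cR_m\hat f_j\big)^{p'}\qquad\text{in }A_j .
\]
We apply Theorem \ref{thmA} on the interior of $\widetilde A_j$. As $|\widetilde A_j|\le Ce^{-Nj}$, the proposition follows.
\end{proof}

\subsection{The supercritical case: \texorpdfstring{$\alpha>\alpha_{N,m}$}{}}
Away from the origin we shall use the test functions behind \eqref{adams}. At the origin we use the following family.

\begin{lemma}\label{test}
Let $0<\varepsilon<1$. For all sufficiently large $j$ there is a radial function $u_j\in C_c^\infty(\Omega\setminus\{0\})$ with $I[u_j]\le1$ and
\[
\big(u_jX_2^{1/p}\big)^{p'}\ge\frac{(1-\varepsilon)\,j}{(\Lambda\kappa)^{p'-1}}\qquad\text{in }A_j .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_1>0$. Choose $0\le\zeta\in C_c^\infty(0,\infty)$ with $\zeta(1)>1$ and $\int_0^\infty|\zeta'|^2dz\le1+\varepsilon_1$. This is possible by smoothing a function that grows linearly on $(0,1)$ and then decreases very slowly to zero. For small $\delta>0$, the function
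\[
\xi=(\zeta+\delta)^{1/p}-\delta^{1/p}\in C_c^\infty(0,\infty)
\]
satisfies $\xi\ge0$, $\xi(1)>1$ and $|(\xi^p)'|\le|\zeta'|$. Put $\chi=\xi^2$, $s=\ln j$, and
\[
v_j(x)=t^{1/p'}\chi\Big(\frac{\ln t}{s}\Big)\qquad\text{for }0<|x|<1 .
\]
The support of $\chi$ lies in $[z_0,\infty)$ for some $z_0>0$, so $v_j$ vanishes for $t<j^{z_0}$. Thus $v_j\in C_c^\infty(\Omega\setminus\{0\})$ for large $j$.

We have $\partial_t^nv_j=O(t^{1/p'-n})$ for $0\le n\le m$, uniformly in $j\ge3$. By \eqref{radial m}, the derivatives of order $n\ge2$ change the integrand below by $O(t^{-2})$, and so
\[
\frac{I[v_j]}\Lambda=\int_1^\infty\Big(|\partial_tv_j|^p-\frac{v_j^p}{(p't)^p}\Big)dt+O(j^{-z_0}).
\]
We substitute $z=(\ln t)/s$ and use $\int_0^\infty\chi^{p-1}\chi'\,dz=0$. The last integral becomes
\[
s\int_0^\infty D\Big(\frac\chi{p'}+\frac{\chi'}s,\ \frac\chi{p'}\Big)dz .
\]
For $b>0$ and $y\in\R$, we have $D(b+y,b)\le Cb^{p-2}y^2$ if $p\le2$, and $D(b+y,b)\le C(b^{p-2}y^2+|y|^p)$ if $p>2$. Moreover $\chi'=0$ where $\chi=0$, and $\chi^{p-2}|\chi'|^2=\frac4{p^2}|(\xi^p)'|^2$ elsewhere. By Taylor's formula and dominated convergence,
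\[
\lim_{j\to\infty}\frac{s\,I[v_j]}\Lambda=\frac{p(p-1)}2(p')^{2-p}\,\frac4{p^2}\int_0^\infty|(\xi^p)'|^2dz\le\kappa(1+\varepsilon_1).
\]
Hence, for large $j$, the function
\[
u_j=\Big(\frac{s}{\Lambda\kappa(1+2\varepsilon_1)}\Big)^{1/p}v_j
\]
satisfies $I[u_j]\le1$. Since $\chi(1)>1$, we have $v_j^{p'}\ge j$ in $A_j$ for large $j$. Also $sX_2\to1$ uniformly in $A_j$ as $j\to\infty$. The lemma follows if $\varepsilon_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\le\alpha_{N,m}$ and $u\in C_c^\infty(\Omega)$ with $I[u]\le1$. Summing the estimates of Proposition \ref{near} over $j\ge j_0$, we bound the integral in \eqref{main eq} over $\{|x|\le e^{1-j_0}\}$. On the rest of $\Omega$ we use $X_2\le1$, $\alpha_{N,m}\le\beta_{N,m}$ and Theorem \ref{away} with $\varrho=e^{1-j_0}$. All constants depend only on $N$ and $m$, and scaling gives the bound $CR_\Omega^N$.

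Now let $\alpha>\alpha_{N,m}$. By \eqref{alpha kappa}, at least one of the following cases occurs.

\emph{Suppose that $\alpha>N(\Lambda\kappa)^{p'-1}$.} Choose $\varepsilon$ such that $\alpha(1-\varepsilon)(\Lambda\kappa)^{1-p'}>N$. The functions of Lemma \ref{test} satisfy
\[
\int_\Omega e^{\alpha\left(|u_j|X_2^{1/p}\right)^{p'}}dx\ge|A_j|\exp\Big(\frac{\alpha(1-\varepsilon)j}{(\Lambda\kappa)^{p'-1}}\Big)\to\infty,
\]
because $A_j\subset\Omega$ for large $j$ and $|A_j|$ is a constant multiple of $e^{-Nj}$.

\emph{Suppose that $\alpha>\beta_{N,m}$.} Since $\sup_\Omega X_2=1$, there is a ball $U\subset\Omega$ with $\inf_U\alpha X_2^{p'/p}>\beta_{N,m}$. For $u\in W^{m,p}_0(U)$ we have $I[u]\le\|\nabla^mu\|_p^p$. So the supremum in \eqref{main eq} is infinite by the necessity part of \eqref{adams}, applied in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
Let $\alpha>0$. If $x_0=0$, then $\alpha V\ge4N(\Lambda\kappa)^{p'-1}X_2^{p'/p}$ in $A_j$ for large $j$. Lemma \ref{test} with $\varepsilon=\frac12$ gives
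\[
\int_\Omega e^{\alpha|u_j|^{p'}V}dx\ge|A_j|\,e^{2Nj}\to\infty .
\]
If $x_0\ne0$, then $V(x)\to\infty$ as $x\to x_0$. Hence there is a ball $U\subset\Omega$, close to $x_0$, on which $\alpha V\ge2\beta_{N,m}$. We conclude from \eqref{adams} in $U$, as in the preceding proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} D. R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. (2) 128 (1988), 385--398.

\bibitem{AD} Adimurthi and O. Druet, \emph{Blow-up analysis in dimension 2 and a sharp form of Trudinger-Moser inequality}, Comm. Partial Differential Equations 29 (2004), 295--322.

\bibitem{AGM} Adimurthi, S. Ghosh and A. Mallick, \emph{Leray-Trudinger type exponential integrability in log-weighted Sobolev spaces}, arXiv:2604.06853 (2026).

\bibitem{AGS} Adimurthi, M. Grossi and S. Santra, \emph{Optimal Hardy-Rellich inequalities, maximum principle and related eigenvalue problem}, J. Funct. Anal. 240 (2006), 36--83.

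\bibitem{AS} Adimurthi and S. Santra, \emph{Generalized Hardy-Rellich inequalities in critical dimension and its applications}, Commun. Contemp. Math. 11 (2009), 367--394.

\bibitem{DH} E. B. Davies and A. M. Hinz, \emph{Explicit constants for Rellich inequalities in $L_p(\Omega)$}, Math. Z. 227 (1998), 511--523.

\bibitem{DM} A. DelaTorre and G. Mancini, \emph{Improved Adams-type inequalities and their extremals in dimension $2m$}, Commun. Contemp. Math. 23 (2021).

\bibitem{DPP} G. Di Blasio, G. Pisante and G. Psaradakis, \emph{The optimal Leray-Trudinger inequality}, Indiana Univ. Math. J. 73 (2024).

\bibitem{Gho} S. Ghosh, \emph{On improved Hardy-type inequalities in log-weighted Sobolev spaces}, arXiv:2610.03668 (2026).

\bibitem{LL} N. Lam and G. Lu, \emph{A new approach to sharp Moser-Trudinger and Adams type inequalities: a rearrangement-free argument}, J. Differential Equations 255 (2013), 298--325.

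\bibitem{LY} G. Lu and Y. Yang, \emph{Adams' inequalities for bi-Laplacian and extremal functions in dimension four}, Adv. Math. 220 (2009), 1135--1170.

\bibitem{MT} A. Mallick and C. Tintarev, \emph{An improved Leray-Trudinger inequality}, Commun. Contemp. Math. 20 (2018).

\bibitem{Mos} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{Ngu} V. H. Nguyen, \emph{The Leray-Adams inequality}, arXiv preprint (2019).

\bibitem{PS} G. Psaradakis and D. Spector, \emph{A Leray-Trudinger inequality}, J. Funct. Anal. 269 (2015), 215--228.

\bibitem{San} M. Sano, \emph{Explicit optimal constants of two critical Rellich inequalities for radially symmetric functions}, arXiv preprint (2020).

\bibitem{Tin} C. Tintarev, \emph{Trudinger-Moser inequality with remainder terms}, J. Funct. Anal. 266 (2014), 55--66.

\bibitem{Tru} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

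\bibitem{WY} G. Wang and D. Ye, \emph{A Hardy-Moser-Trudinger inequality}, Adv. Math. 230 (2012), 294--320.

\bibitem{WZ} X. Wang and M. Zhu, \emph{Improved singular Adams-type inequalities and the existence of extremals in dimension four}, arXiv:2611.28866 (2026).

\end{thebibliography}

\end{document}
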